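\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[On the number of real structures]
{On the number of real structures on projective and spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-singular complex projective variety whose automorphism
group has finitely many components. We bound the number of inequivalent
real structures on $X$ explicitly in terms of $n=\dim X$ and the power of
$2$ in $\chi(\mathcal O_X)$, or in any Chern number, provided this number
is non-zero. In particular, a Fano variety has at most $(16n)^{2n}$ real
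structures, and some have $4^n$. For spherical varieties we obtain the
sharp bound $3^n$, and for wonderful varieties the bound $2^n$.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be an irreducible non-singular complex projective variety of
dimension $n\ge1$. Two real structures on $X$, that is, two
anti-holomorphic involutions, are equivalent if they are conjugate under
$\Aut(X)$. We write $N(X)$ for the number of equivalence classes. This is
the number of real varieties with complexification $X$.

The number $N(X)$ can be infinite (\cite{Le}, \cite{DO}). It is finite if
$\Aut(X)$ has finitely many connected components; see \cite{BS}. In this
way D.~Akhiezer and S.~Cupit-Foutou proved finiteness for wonderful
varieties (\cite{ACF}, Theorem 4). The argument gives no estimate, and it
is natural to ask what controls $N(X)$.

For curves the answer is arithmetic. A curve of even genus has at most
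four real forms with real points (\cite{GI}), and for odd genus $g>1$ the
sharp bound depends on the power of $2$ in $g-1$ (\cite{BGI}). In higher
dimension there are classifications in special cases, such as that of
C.~Delaunay for toric surfaces and threefolds (\cite{De}). For varieties
with finite automorphism group, G.~van der Geer and X.~Yu gave a bound in
terms of a Sylow $2$-subgroup of $\Aut(X)$ and applied it to plane curves
(\cite{GY}). To use such a bound one has to know the group.

We show that the phenomenon observed for curves persists in every
dimension. Let $c\ne0$ be $\chi(\mathcal O_X)$ or a Chern number of $X$,
and let $2^v$ be the highest power of $2$ dividing $c$. If $\Aut(X)$ has
finitely many components, then
$$
N(X)\le \bigl(16(n+v)\bigr)^{2(n+v)} \leqno{(*)}
$$
(Theorem~\ref{uniform}). For polarized varieties the same holds with no
assumption on $\Aut(X)$, and one may also take the degree for $c$. Thus
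the dimension alone bounds the number of real forms of a Fano variety, of
a variety of general type with odd $\chi(\mathcal O_X)$, and of a
polarized variety of odd degree. For rationally connected varieties a
bound could also be deduced from the Jordan property (\cite{PS},
\cite{Bi}), but those papers give no explicit constant.

We do not obtain the optimal constant in $(*)$. However,
Example~\ref{quadrics} has $2^{n+v}$ real structures, so the estimate for
$\log N(X)$ is right up to a logarithmic factor. For spherical varieties
we do find the optimal bound. It is $3^n$, and it drops to $2^n$ or less
if $X$ is wonderful (Theorem~\ref{spherical} and Example~\ref{toric}).

The proof of $(*)$ rests on a bound for the number of generators of an
arbitrary finite $2$-group acting on $X$ (Theorem~\ref{rank}). For abelian
groups such a bound is due to J.~Koll\'ar and Z.~Zhuang (\cite{KZ}); see
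also the fixed point theorems of O.~Haution (\cite{Ha}). We apply their
method on a quotient of $X$, after moving a suitable class in $K$-theory
to that quotient. We then count involutions with the help of the powerful
subgroups of A.~Lubotzky and A.~Mann (\cite{LM}). The spherical case
depends on a sharp weighted count of involutions in finite linear groups
(Theorem~\ref{linear}).

\section{Involutions in cosets}

By an involution we mean an element $\tau$ with $\tau^2=1$, the identity
being allowed. Let $\Gamma$ be a subgroup of some group and let $s$
normalize $\Gamma$. We denote by $I(\Gamma s)$ the set of
$\Gamma$-conjugacy classes of involutions in the coset $\Gamma s$, and by
$i(\Gamma s)$ its cardinality. If $\mu$ is a real structure on $X$, then
$N(X)=i(\Aut(X)\mu)$.

\begin{lemma}\label{basic}
{\rm (i)}\enspace Let $\pi$ be a homomorphism defined on
$\langle\Gamma,s\rangle$ and put $K=\Gamma\cap\ker\pi$. The fibre of the
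map $I(\Gamma s)\to I(\pi(\Gamma)\pi(s))$ through the class of $\tau$ has
at most $i(K\tau)$ elements.
\smallbreak\noindent
{\rm (ii)}\enspace If $\Gamma$ is finite and $A\subset\Gamma$ is an
abelian subgroup generated by $a$ elements, then
$i(\Gamma s)\le 2^a[\Gamma:A]$.
\end{lemma}

\begin{proof}
(i) Each class in the fibre contains an element $\tau'$ with
$\pi(\tau')=\pi(\tau)$, and then $\tau'\in K\tau$.

(ii) The involutions of $\Gamma s$ lie in at most $[\Gamma:A]$ sets
$A\tau$ with $\tau^2=1$. Those in $A\tau$ form the set $B\tau$, where $B$
is the subgroup of elements of $A$ inverted by $\tau$. Conjugation by
$b\in B$ sends $b'\tau$ to $b^2b'\tau$, and $|B/B^2|\le2^a$.
\end{proof}

Let $L$ be an ample line bundle on $X$. We write $\Aut(X,L)$ for the group
of automorphisms preserving the isomorphism class of $L$. It has finitely
many components. Let $N(X,L)$ be the number of $\Aut(X,L)$-conjugacy
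classes of real structures $\mu$ with $\mu^*\bar L\simeq L$. The following
reduction is standard; compare \cite{BS} and \cite{GY}.

\begin{lemma}\label{reduction}
Let $A$ be $\Aut(X)$ or $\Aut(X,L)$, and assume that $A$ has finitely many
components. Let $\mu_0$ be a real structure, preserving $L$ in the second
case. There exist a finite $2$-subgroup $P\subset A$ and a real structure
$\mu\in A\mu_0$ normalizing $P$, such that $i(A\mu_0)\le i(P\mu)$.
\end{lemma}

\begin{proof}
Put $\tilde A=A\cup A\mu_0$. Since a real structure commutes with itself,
its conjugates under $A$ and under $\tilde A$ are the same. Let $K$ be a
maximal compact subgroup of $\tilde A$, let $T$ be a maximal torus of $K$,
and let $M$ be the normalizer of $T$ in $K$. Every involution is conjugate
into $K$, where it normalizes some maximal torus. Hence it is conjugate
into $M$. The class of $M$ in $H^2(M/T,T)$ has finite order and $T$ is
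divisible, so $M=TF$ for a finite subgroup $F$.

Write an involution of $M$ as $\tau=u^2f$ with $u\in T$, $f\in F$. Then
$f$ acts on $T$ as an involution, and $u^{-1}\tau u=tf$, where
$t=u\cdot fuf^{-1}$ commutes with $f$. Thus $t^2=f^{-2}$ and
$t^{2|F|}=1$. It follows that the finite group generated by $F$ and the
$2|F|$-torsion of $T$ meets all classes of involutions of $\tilde A$. So
does its Sylow $2$-subgroup $\tilde P$. Take $P=\tilde P\cap A$ and a
conjugate $\mu\in\tilde P$ of $\mu_0$.
\end{proof}

\section{Finite $2$-groups of automorphisms}

We write $v_2$ for the $2$-adic valuation. If a finite group $H$ acts on a
non-singular projective variety $Y$, then $K_H(Y)$ denotes the
Grothendieck group of $H$-equivariant vector bundles or, equivalently,
coherent sheaves. The next lemma is the argument of \cite{KZ} and
\cite{Ha}, written for an arbitrary class in $K$-theory.

\begin{lemma}\label{abelian}
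Let $V=(\mathbb Z/2)^d$ act faithfully on an irreducible non-singular
projective variety $Y$ of dimension $n$. If $\eta\in K_V(Y)$ and
$\chi(Y,\eta)\ne0$, then $d\le 2n+v_2(\chi(Y,\eta))$.
\end{lemma}

\begin{proof}
Let $2^m$ be the least cardinality of a $V$-orbit in $Y$. The stabilizer
of a point acts faithfully on the tangent space, so $d-m\le n$.

We claim that $2^m$ divides the degree of each monomial of weight $n$ in
the Chern classes of equivariant bundles. Passing to a tower of flag
bundles $Y'\to Y$, we reduce to a product of $\dim Y'$ first Chern classes
of equivariant line bundles on $Y'$. Let $Z\subset Y'$ be an irreducible
subvariety. Its stabilizer is finite and abelian, hence has an eigenvector
among the rational sections on $Z$ of such a line bundle. The first Chern
class therefore takes the sum of the distinct translates of $Z$ to the
class of a $V$-invariant cycle. By iteration, our product is represented
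by an invariant zero-cycle. Each orbit in $Y'$ has cardinality divisible
by $2^m$, and the claim follows.

Since $v_2(k!)\le k-1$ for $k\ge1$, the series $e^{2x}$ and
$2x/(1-e^{-2x})$ have $2$-integral coefficients. By the
Hirzebruch--Riemann--Roch formula, $2^n\chi(Y,\eta)$ is a $2$-integral
combination of the degrees just considered. Hence
$m\le n+v_2(\chi(Y,\eta))$.
\end{proof}

\begin{theorem}\label{rank}
Let a finite $2$-group $\hat P$ act on $X$, and let $P$ be its image in
$\Aut(X)$. Let $\xi\in K_{\hat P}(X)$ with $\chi(X,\xi)\ne0$, and put
$v=v_2(\chi(X,\xi))$. Then every subgroup of $P$ can be generated by
$2(n+v)$ elements.
\end{theorem}

\begin{proof}
Let $H\subset P$ be a subgroup, $\Phi$ its Frattini subgroup, and
$V=H/\Phi\simeq(\mathbb Z/2)^d$. Then $H$ is generated by $d$ elements.
Denote by $\hat H$ and $\hat\Phi$ the preimages in $\hat P$, and consider
the virtual representation
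$$
R=\sum_j(-1)^jH^j(X,\xi)
$$
of $\hat H$. We first find a representation $W$ of $\hat H$ with
$$
v_2\bigl(\dim(R\otimes W^*)^{\hat\Phi}\bigr)\le2v. \leqno{(1)}
$$

By Clifford's theorem, an irreducible representation $W$ of $\hat H$
restricts to $\hat\Phi$ as $e_W\sum_{U\in\Omega}U$, where $e_W$ is a
positive integer and $\Omega$ is an $\hat H$-orbit of irreducible
representations of $\hat\Phi$. Write $R=\sum R_\Omega$ accordingly, and
choose $\Omega$ with $v_2(\dim R_\Omega)\le v$. If
$R_\Omega=\sum m_WW$, then the restriction of $R_\Omega$ is
$e\sum_{U\in\Omega}U$ with $e=\sum m_We_W$. Since $e|\Omega|$ divides
$\dim R_\Omega$, we have $v_2(e|\Omega|)\le v$. Some $W$ lying over
$\Omega$ satisfies $v_2(e_W)\le v_2(e)\le v$. For this $W$,
$$
\dim(R\otimes W^*)^{\hat\Phi}=e_W\cdot e|\Omega|,
$$
which proves (1).

The group $V$ acts faithfully on $X/\Phi$. Let $Y$ be a projective
$V$-equivariant resolution of $X/\Phi$. Resolving the graph of the
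rational map from $X$ to $Y$ equivariantly, we get a non-singular
projective $H$-variety $X'$ with equivariant morphisms $p:X'\to X$ and
$q:X'\to Y$, the first being birational. As $\hat\Phi$ acts trivially on
$Y$, taking $\hat\Phi$-invariants is an exact functor from
$\hat H$-equivariant to $V$-equivariant sheaves on $Y$. Put
$$
\eta=(Rq_*p^*\xi\otimes W^*)^{\hat\Phi}\in K_V(Y).
$$
Since $Rp_*\mathcal O_{X'}=\mathcal O_X$, we have
$\chi(Y,\eta)=\dim(R\otimes W^*)^{\hat\Phi}$. Lemma~\ref{abelian} and (1)
give $d\le2n+2v$.
\end{proof}

\section{Uniform finiteness theorem}

The facts on powerful groups used here are recalled in
Appendix~\ref{app-powerful}.

\begin{proposition}\label{powerful}
Let $Q$ be a powerful finite $2$-group generated by $r$ elements, and let
$s$ be an involution normalizing $Q$. Then $i(Qs)\le2^r$.
\end{proposition}

\begin{proof}
Put $Q_1=Q$, $Q_{j+1}=Q_j^2[Q_j,Q]$ and $V_j=Q_j/Q_{j+1}$. The group $Q$
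acts trivially on $V_j$, we have $|V_1|\le2^r$, and squaring induces
surjective homomorphisms $\varphi_j:V_j\to V_{j+1}$.

Let $\tau\in Qs$ be an involution. Let $A_j(\tau)\subset V_j$ be the
subgroup generated by the images of those $x\in Q_j$ for which
$\tau x\tau=x^{-1}$. On the subgroup
$$
C_j=\{g\in Q\mid g\tau g^{-1}\tau\in Q_j\},
$$
the map $g\mapsto g\tau g^{-1}\tau$ induces a homomorphism to $V_j$. Its
image $B_j(\tau)$ lies in $A_j(\tau)$. If $\tau$ inverts $x$, then
$x\tau x^{-1}\tau=x^2$. Hence
$\varphi_j(A_j(\tau))\subset B_{j+1}(\tau)$, and so
$$
\prod_j[A_j(\tau):B_j(\tau)]
\le\prod_j\frac{|A_j(\tau)|}{|\varphi_j(A_j(\tau))|}
\le\prod_j|\ker\varphi_j|=|V_1|. \leqno{(2)}
$$

Consider the rooted tree whose vertices of level $j$ are the
$Q$-conjugacy classes of the images modulo $Q_j$ of involutions of $Qs$.
We stop at the first level with $Q_j=1$, so that the leaves form the set
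$I(Qs)$. Take the vertex of level $j$ defined by $\tau$. Each of its
successors is represented by an involution $x\tau$ with $x\in Q_j$, and
then $\tau$ inverts $x$. Conjugation by $C_j$ changes the image of $x$ in
$V_j$ by an arbitrary element of $B_j(\tau)$. The vertex therefore has at
most $[A_j(\tau):B_j(\tau)]$ successors.

Walk from the root, choosing each successor uniformly at random. By (2),
every leaf is reached with probability at least $2^{-r}$. Thus there are
at most $2^r$ leaves.
\end{proof}

\begin{theorem}\label{uniform}
Let $X$ be an irreducible non-singular projective variety of dimension
$n\ge1$. For an integer $c\ne0$ put
$$
b(n,c)=\bigl(16(n+v)\bigr)^{2(n+v)},\qquad v=v_2(c).
$$
{\rm (i)}\enspace Assume that $\Aut(X)$ has finitely many components. If
$c\ne0$ is $\chi(\mathcal O_X)$ or a Chern number of $X$, then
$N(X)\le b(n,c)$.
\smallbreak\noindent
{\rm (ii)}\enspace Let $L$ be an ample line bundle. If $c\ne0$ is
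$\chi(\mathcal O_X)$, a Chern number of $X$, or the degree $c_1(L)^n$,
then $N(X,L)\le b(n,c)$.
\end{theorem}

\begin{proof}
We may assume that a real structure exists. Take $P$ and $\mu$ as in
Lemma~\ref{reduction}. In case (i) put $\hat P=P$. In case (ii) the lifts
to $L$ of the elements of $P$ form a central extension of $P$ by
$\mathbb C^*$. Its class is killed by $|P|$, so it contains a finite
$2$-group $\hat P$ mapping onto $P$.

In all cases $c=\chi(X,\xi)$ for some $\xi\in K_{\hat P}(X)$. For the
degree take $\xi=([L]-1)^n$. For the Chern number $c_{j_1}\cdots c_{j_k}$
take the product of the classes $\gamma^{j_l}([T_X]-n)$. Indeed, the
class $\gamma^j([T_X]-n)$ is an integral combination of exterior powers of
$T_X$, and its Chern character is $c_j(X)$ plus terms of higher degree.

By Theorem~\ref{rank}, every subgroup of $P$ is generated by $r=2(n+v)$
elements. By Theorem~\ref{LM}, there is a powerful characteristic subgroup
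$Q\subset P$ of index at most $2^{r+r\lceil\log_2r\rceil}\le(4r)^r$. The
set $P\mu$ is a union of $[P:Q]$ cosets of $Q$. Applying
Proposition~\ref{powerful} to those which contain an involution, we obtain
$i(P\mu)\le(8r)^r$.
\end{proof}

\begin{corollary}\label{odd}
Assume that $\chi(\mathcal O_X)$ is odd and that $\Aut(X)$ has finitely
many components. Then $N(X)\le(16n)^{2n}$. This applies to all Fano
manifolds. If, in addition, the finite $2$-subgroups of $\Aut(X)$ are
abelian, then $N(X)\le4^n$.
\end{corollary}

\begin{proof}
A Fano manifold has $\chi(\mathcal O_X)=1$ and a linear algebraic
automorphism group. The last assertion follows from
Lemma~\ref{reduction}, Theorem~\ref{rank} and Lemma~\ref{basic}(ii).
\end{proof}

\begin{remark}
Lemma~\ref{reduction} does not use smoothness, and Theorem~\ref{rank} can
be applied to a $P$-equivariant resolution. So the bounds with
$c=\chi(\mathcal O)$ hold for singular projective varieties, if $c$ is
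computed on a resolution.
\end{remark}

\begin{example}\label{quadrics}
Let $n\ge2$, $k\ge2$, $k\ne n+1$. Let $X\subset\mathbb P^{n+k}$ be the
intersection of $k$ diagonal quadrics with general real coefficients. Then
$X$ is non-singular, ${\rm Pic}(X)$ is torsion-free, and the canonical
bundle is $\mathcal O(k-n-1)$. Hence all automorphisms of $X$ are linear.

The singular quadrics containing $X$ form $n+k+1$ general hyperplanes in
$\mathbb P^{k-1}$, and the general quadric in each hyperplane has a
coordinate point as its vertex. This configuration of hyperplanes has no
non-trivial projective symmetry. It follows that
$\Aut(X)\simeq(\mathbb Z/2)^{n+k}$ is the group of sign changes. It
commutes with complex conjugation, so
$$
N(X)=2^{n+k}.
$$
For $k=n$ we get a Fano manifold with $4^n$ real structures. If $n+k$ is
even, the Chern number $c_1^n=(n+1-k)^n2^k$ has valuation $v=k$, and
$N(X)=2^{n+v}$. In particular, $v$ cannot be removed from
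Theorem~\ref{uniform}. We do not know whether $4^n$ is the maximum for
Fano manifolds.
\end{example}

\section{Involutions in finite linear groups}

We need a known fact about real representations of $2$-groups.

\begin{lemma}\label{planes}
Let $V$ be a real vector space of dimension $d$, and let
$H\subset{\rm GL}(V)$ be a finite $2$-group.
\smallbreak\noindent
{\rm (i)}\enspace If $V$ is irreducible and $d>2$, then $V=W\oplus W'$,
where $H$ permutes $W$ and $W'$ transitively and $\dim W$ is even.
\smallbreak\noindent
{\rm (ii)}\enspace If $d>0$ is even, then $H$ has an abelian subgroup of
index at most $2^{d-1}$ generated by $d/2$ elements.
\end{lemma}

\begin{proof}
(i) The group $H$ has a normal Klein four-subgroup or a cyclic subgroup of
index at most $2$ (\cite{Go}, Theorem 5.4.10). In the first case the
four-subgroup contains $-1$ and is not central, because the center of $H$
is cyclic. We take its two eigenspaces. In the second case we take an
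irreducible subspace for the cyclic subgroup and its translate. As $W$ is
irreducible under its stabilizer, induction shows that $d$ is a power of
$2$.

(ii) By repeated use of (i), $V$ is a direct sum of lines and planes
permuted by $H$. The number of lines is even. A $2$-group acting on a set
of even cardinality preserves a partition into pairs, so we may assume
that all summands are planes. The subgroup preserving each plane and its
orientation lies in a product of $d/2$ cyclic groups. The quotient by it
is a $2$-subgroup of $(\mathbb Z/2)\wr S_{d/2}$, hence of order at most
$2^{d-1}$.
\end{proof}

For a linear involution $\tau$, let $m(\tau)$ be the multiplicity of the
eigenvalue $-1$.

\begin{theorem}\label{linear}
Let $V$ be a real vector space of dimension $d$, let
$\Gamma\subset{\rm GL}(V)$ be a finite subgroup, and let
$s\in{\rm GL}(V)$ normalize $\Gamma$. Then
$$
i(\Gamma s)\le2^d\qquad\mbox{and}\qquad
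\sum_{[\tau]\in I(\Gamma s)}2^{m(\tau)}\le3^d.
$$
\end{theorem}

\begin{proof}
Fix $y\in\{1,2\}$ and give the class of $\tau$ the weight
$y^{m(\tau)}/(1+y)^d$. We prove two statements by induction on $d$:
\smallbreak
(a) the total weight of $I(\Gamma s)$ is at most $1$;

(b) if $d\ge2$, the classes with a given value of $m$ have total weight at
most $1-2^{-d/2}$.
\smallbreak\noindent
We may assume $s^2=1$. Every involution of $\Gamma s$ is
$\Gamma$-conjugate into a fixed Sylow $2$-subgroup of
$\langle\Gamma,s\rangle$ containing $s$. So we may also assume that
$\langle\Gamma,s\rangle$ is a $2$-group.

The case $d\le1$ is clear. If $d=2$, the reflections in $\Gamma s$, if
any, form a coset of the cyclic group of rotations in $\Gamma$. They fall
into at most two classes. The weights for $m=0,1,2$ are thus at most
$\frac14,\frac12,\frac14$ if $y=1$ and $\frac19,\frac49,\frac49$ if $y=2$.
From now on $d>2$.

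\smallskip
\textsl{Reducible case.} Let $V=V_1\oplus V_2$, where both summands are
non-zero and stable under $\Gamma$ and $s$, and $d_2=\dim V_2\ge2$. Apply
Lemma~\ref{basic}(i) to the restriction to $V_1$. The classes in the fibre
through $[\tau]$ are represented in $K\tau$, and restriction identifies
$K\tau$ with a coset in ${\rm GL}(V_2)$. The weight of an involution is
the product of the weights of its two restrictions. So (a) follows by
induction. In the same way we get the following statement, which contains
(b):
\smallbreak
(c) for any function $f$, the classes with
$m(\tau|_{V_2})=f(m(\tau|_{V_1}))$ have total weight at most
$1-2^{-d_2/2}$.

\smallskip
\textsl{Irreducible case.} Write $V=W\oplus W'$ as in
Lemma~\ref{planes}(i), and put $w=\dim W$. Let $\Gamma_0$ be the
stabilizer of $W$ in $\Gamma$.

Consider first the involutions of $\Gamma s$ which exchange $W$ and $W'$.
They lie in one coset of $\Gamma_0$. Let $K$ and $K'$ be the subgroups of
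$\Gamma_0$ acting trivially on $W'$ and on $W$ respectively. Any such
involution $\tau$ exchanges $K$ and $K'$. If $kk'\tau$ is an involution,
where $k\in K$ and $k'\in K'$, then it equals $k\tau k^{-1}$. Thus
$i(KK'\tau)=1$. Furthermore, $\Gamma_0/KK'$ is a quotient of the $2$-group
$\Gamma_0/K'\subset{\rm GL}(W)$. By Lemmas~\ref{basic}
and~\ref{planes}(ii), our involutions form at most $2^{w/2}\cdot2^{w-1}$
classes. Each class has weight $y^w/(1+y)^{2w}\le4^{-w}$. Their total
weight is therefore at most
$$
\varepsilon=2^{-w/2-1}.
$$

Suppose that $\Gamma s$ also contains involutions preserving $W$. Then
$\Gamma\ne\Gamma_0$, and these involutions lie in one coset of $\Gamma_0$,
to which the reducible case applies. Their $\Gamma_0$-classes have total
weight at most $1$. By (c), those with $m(\tau|_W)=m(\tau|_{W'})$ have
total weight at most $1-2\varepsilon$. The remaining $\Gamma_0$-classes
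are identified in pairs under $\Gamma$. Hence the total weight of
$I(\Gamma s)$ is at most
$$
\tfrac12\bigl(1+(1-2\varepsilon)\bigr)+\varepsilon=1.
$$
Again by (c), the classes with a given value of $m$ have total weight at
most $(1-2\varepsilon)+\varepsilon$. This does not exceed $1-2^{-w}$,
since $w\ge2$.
\end{proof}

Both inequalities become equalities for the group of diagonal sign
changes and $s=1$.

\section{Spherical and wonderful varieties}

We begin with the contribution of the semisimple part of the automorphism
group.

\begin{lemma}\label{semisimple}
Let $\mathfrak s$ be a complex semisimple Lie algebra of rank $\ell$. Let
$M\subset\Aut(\mathfrak s)$ be a subgroup containing all inner
automorphisms, and let $\sigma$ be an anti-linear involutive automorphism
of $\mathfrak s$ normalizing $M$. Then $i(M\sigma)\le2^\ell$.
\end{lemma}

\begin{proof}
Fix Chevalley generators, with set of simple roots $\Delta$. Let $\theta$
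be the corresponding compact conjugation, $\Xi$ the group of diagram
automorphisms, and $E=\{\pm1\}^\Delta$ the $2$-torsion of the maximal
torus of the adjoint group. The group $E\rtimes\Xi$ commutes with $\theta$
and acts faithfully on $\mathbb R^\Delta$ by signed permutations. We have
$M\sigma=M\delta\theta$ for some $\delta\in\Xi$, and $\delta$ normalizes
$\Gamma=E\rtimes(M\cap\Xi)$.

By the description of real forms due to Cartan and Gantmacher, every
anti-linear involution is conjugate by an inner automorphism to
$\tau\theta$, where $\tau$ is an involution in $E\rtimes\Xi$; see
\cite{On}, \S\S\,3--4. If $\tau\theta\in M\sigma$, then
$\tau\in\Gamma\delta$. Hence $i(M\sigma)\le i(\Gamma\delta)$, and
Theorem~\ref{linear} applies.
\end{proof}

For a projective spherical variety, $\Aut(X)$ is a linear algebraic group.
This and the other facts on spherical varieties used below are collected
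in Appendix~\ref{app-spherical}.

\begin{theorem}\label{spherical}
Let $X$ be a non-singular projective spherical variety of dimension $n$.
Let $z$ be the dimension of the center of a maximal connected reductive
subgroup of $\Aut(X)$. Then
$$
N(X)\le3^z\,2^{n-z}\le3^n.
$$
If $X$ is wonderful, then $N(X)\le2^n$.
\end{theorem}

\begin{proof}
Assume that $X$ has a real structure. Let $K$ be a maximal compact
subgroup of the group of all holomorphic and anti-holomorphic
automorphisms, and let $G$ be the Zariski closure of $K\cap\Aut(X)$. This
is a maximal reductive subgroup of $\Aut(X)$, possibly disconnected, and
$K$ normalizes it. Every real structure is conjugate into $K$. So
$N(X)\le i(G\mu)$ for a real structure $\mu\in K$.

Every reductive subgroup of $\Aut(X)$ is conjugate into $G$. Hence $X$ is
spherical under the identity component $G^0$, say of rank $r$. Write
$G^0=S\cdot Z$, where $S$ is semisimple of rank $\ell$ and $Z$ is the
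central torus, of dimension $z$. Let $C$ and $D$ be the centralizers in
$G$ of $S$ and of $G^0$ respectively. Both have identity component $Z$.
Applying Lemma~\ref{basic}(i) to the action on the Lie algebra of $S$, and
then Lemma~\ref{semisimple}, we get
$$
i(G\mu)\le2^\ell\max_\tau\, i(C\tau), \leqno{(3)}
$$
where $\tau$ runs over the real structures in $G\mu$.

The group $\langle C,\tau\rangle$ acts on the cocharacter lattice of $Z$
by conjugation, with the convention that an anti-holomorphic $\rho$ sends
$\lambda$ to $t\mapsto\rho\lambda(\bar t)\rho^{-1}$. The kernel of this
action in $C$ is $D$, and the image is finite. Let $\rho\in C\tau$ be an
involution and let $m(\rho)$ refer to this action. The real torus defined
by $\rho$ is a product of groups $\mathbb R^*$, $\mathbb C^*$ and $S^1$.
The number $i(Z\rho)$ is the order of its first Galois cohomology group.
Only the circles contribute, each by a factor $2$, and so
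$i(Z\rho)\le2^{m(\rho)}$.

The group $D$ consists of $G^0$-equivariant automorphisms of $X$, hence
embeds in a torus of dimension $r$. Therefore $D/Z$ is a finite abelian
group generated by $r-z$ elements. All elements of $D\rho$ act on $Z$ in
the same way, so Lemma~\ref{basic} yields
$i(D\rho)\le2^{r-z}\,2^{m(\rho)}$. Using Lemma~\ref{basic}(i) once more,
together with the second inequality of Theorem~\ref{linear}, we obtain
$$
i(C\tau)\le2^{r-z}\,3^z. \leqno{(4)}
$$

It remains to see that $\ell+r\le n$. Let $P\subset G^0$ be the stabilizer
of the open orbit of a Borel subgroup. By the Local Structure Theorem,
$n=r+\dim G^0/P$. A simple factor of $S$ contained in $P$ would commute
with the unipotent radical of $P$ and act trivially on the slice, hence on
$X$. So there is no such factor, and a maximal torus of $S$ acts on
$G^0/P$ with finite kernel. Thus $\ell\le\dim G^0/P$. The first assertion
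now follows from (3) and (4). If $X$ is wonderful, then the identity
component of $\Aut(X)$ is semisimple and $z=0$.
\end{proof}

\begin{example}\label{toric}
The bound $3^n$ is attained for every $n\ge2$. Start from the fan of
$(\mathbb P^1)^n$, with rays $\pm e_1,\ldots,\pm e_n$. For $i=2,\ldots,n$
and $j=1,\ldots,m_i$ in turn, insert the four rays $\pm e_1\pm je_i$. Each
step is the blow-up of four disjoint invariant subvarieties of codimension
$2$. We obtain a non-singular projective toric variety $X$ whose fan is
invariant under sign changes.

Automorphisms of the fan preserve the quadratic form $\sum u\otimes u$,
where $u$ runs over the ray generators. This form is diagonal, with
entries $2+4\sum_i m_i$ and $2+4\sum_{j\le m_i}j^2$ for $i\ge2$. Choose
$m_i=M+i$ with $M$ large, so that the entries are pairwise distinct. Then
the sign changes are the only automorphisms of the fan. There is no
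Demazure root: by central symmetry a root would vanish on all rays except
one opposite pair, whereas the other rays span $\mathbb R^n$. By
\cite{Dem},
$$
\Aut(X)=(\mathbb C^*\rtimes\mathbb Z/2)^n.
$$
On each coordinate of the torus there are three classes of real
structures, represented by $t\mapsto\bar t$, $t\mapsto1/\bar t$ and
$t\mapsto-1/\bar t$. Hence $N(X)=3^n$.
\end{example}

\begin{remark}
Consider the real structures on a complete toric variety which restrict to
group automorphisms of the torus. Up to toric automorphisms, they
correspond to the classes of involutions in the automorphism group of the
fan. By Theorem~\ref{linear} there are at most $2^n$ of them, and
Example~\ref{toric} has exactly $2^n$. We do not claim that the bound for
wonderful varieties is sharp.
\end{remark}

\appendix

\section{Powerful groups and spherical varieties}

\subsection{Powerful groups}\label{app-powerful}

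A finite $2$-group $Q$ is \textsl{powerful} if its commutator subgroup
lies in the subgroup generated by fourth powers. The following results of
\cite{LM} are Theorems 2.7 and 2.13 in \cite{DDMS}.

\begin{theorem}\label{LM}
{\rm (i)}\enspace Let $Q$ be a powerful finite $2$-group, $Q_1=Q$ and
$Q_{j+1}=Q_j^2[Q_j,Q]$. Then $x\mapsto x^2$ induces a homomorphism of
$Q_j/Q_{j+1}$ onto $Q_{j+1}/Q_{j+2}$.
\smallbreak\noindent
{\rm (ii)}\enspace Let $P$ be a finite $2$-group all of whose subgroups
can be generated by $r\ge1$ elements. Then $P$ has a powerful
characteristic subgroup of index at most $2^{r+r\lceil\log_2r\rceil}$.
\end{theorem}

\subsection{Spherical varieties}\label{app-spherical}

Let $G$ be a connected reductive group and $B$ a Borel subgroup. A normal
$G$-variety $X$ is \textsl{spherical} if $B$ has a dense orbit. Its
\textsl{rank} $r$ is the rank of the lattice $\Lambda$ of weights of
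$B$-eigenfunctions in $\mathbb C(X)$. A non-singular complete spherical
variety is \textsl{wonderful} if the complement of the open $G$-orbit is a
union of non-singular prime divisors crossing normally, all of which have
a point in common, and their partial intersections are the orbit closures.
We use four facts.

\smallbreak\noindent
(i)\enspace The group of $G$-equivariant automorphisms of a spherical
variety embeds in the torus ${\rm Hom}(\Lambda,\mathbb C^*)$ through its
action on $B$-eigenfunctions (\cite{Kn}).

\smallbreak\noindent
(ii)\enspace (Local Structure Theorem, \cite{BLV}.) Let $P$ be the
stabilizer of the open $B$-orbit and $P^u$ its unipotent radical. The
orbit contains a slice $\Sigma$ of dimension $r$ such that the action map
identifies $P^u\times\Sigma$ with the orbit. The derived group of a
suitable Levi subgroup of $P$ fixes $\Sigma$ pointwise.

\smallbreak\noindent
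(iii)\enspace If a linear algebraic group has a dense orbit on a normal
projective variety $X$, then $\Aut(X)$ is a linear algebraic group
(\cite{Br2}, Theorem 1).

\smallbreak\noindent
(iv)\enspace If $X$ is wonderful, then the identity component of $\Aut(X)$
is semisimple (\cite{Br1}, Theorem 2.4.2).

\end{document}
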